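# Oseledets splittings are smooth in measure wherever the Lyapunov exponents are continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Klein proved that uniform large deviation estimates make the Oseledets decomposition Hölder continuous in the cocycle, with a small exponent and outside a small set. We show that it is Lipschitz in measure, with Taylor expansions of all orders, as soon as the Lyapunov exponents are continuous. No large deviation estimate is needed. When such an estimate holds with rate $\iota$, we find the optimal size of the exceptional set. The exact condition on the rate that guarantees continuity is $\int^\infty\iota(s)\,ds/s<\infty$.

## 1. Introduction

### 1.1 Setting

Let $T$ be an invertible ergodic transformation of a probability space $(X,\mu)$. A *cocycle* is a bounded measurable map $A:X\to \mathrm{Mat}(m,\mathbb R)$. Its values need not be invertible. Put
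$$A^{(n)}(x)=A(T^{n-1}x)\cdots A(x),\qquad \|A\|_1=\int\|A\|\,d\mu .$$
Let $L_1(A)\ge\dots\ge L_m(A)\ge-\infty$ be the Lyapunov exponents, and let $\Lambda_k=L_1+\dots+L_k$. Singular values are written $\sigma_1\ge\sigma_2\ge\cdots$.

Fix $1\le k<m$. We say that $A$ *has a gap* if $L_k(A)>L_{k+1}(A)$. The semi-invertible Oseledets theorem [FLQ, DK] then gives an equivariant measurable splitting $\mathbb R^m=E_A(x)\oplus F_A(x)$. The space $E_A$ carries the first $k$ exponents and $F_A$ carries the others. Let $P_A(x)$ be the projection onto $E_A(x)$ along $F_A(x)$.

It suffices to study these projections. For any gap pattern, the spaces of the Oseledets filtration are ranges of projections $\mathrm{Id}-P_A$. The summands of the decomposition are ranges of differences of the $P_A$ at consecutive gaps. Moreover, projections of equal rank satisfy $d(\operatorname{ran}P,\operatorname{ran}P')\le\|P-P'\|$, where $d$ is the sine of the largest principal angle.

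### 1.2 Previous results

**Quantitative continuity.** Duarte and Klein [DK, Theorems 1.1 and 3.1–3.3] assume base large deviation estimates for a compatible class of observables, uniform $L^p$ bounds, and uniform fiber large deviation estimates. Their rates satisfy $e^{-c_0n}<\iota(n)<n^{-10}$. Let $B,B'$ be near a cocycle with a gap, at distance $h\ge\|B-B'\|_\infty$ from each other. They prove that, for some small $\alpha>0$,
$$\mu\{d(E_B,E_{B'})>h^\alpha\}\le \iota\big(c\log\tfrac1h\big)^{1/2},\qquad \int d(E_B,E_{B'})\,d\mu\le \iota\big(c\log\tfrac1h\big)^{1/2}.\tag{1}$$
They obtain the same bounds for the filtration and the decomposition.

**Qualitative continuity.** For uniformly convergent sequences of continuous cocycles, Backes and Poletti [BP] showed that convergence of the exponents implies convergence in measure of the Oseledets spaces. They also treated the converse. Their theorem gives no rate. Ochs [O] had proved an analogue for random perturbations, and Bocker-Neto and Viana [BV] had treated random $2\times2$ matrices.

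**Higher regularity.** The results I know of require additional uniformity. Ruelle's analyticity theorem [R] uses invariant cones. Roughness theorems for tempered dichotomies, such as [DZZ], concern perturbations that are small relative to the dichotomy bound, which is in general unbounded. The abstract linear response theorem of [DGS] assumes a single tempered bound valid for all the perturbations.

### 1.3 New results

In §2 we attach explicit Taylor terms $D_B^s[H]$ to every cocycle $B$ with a gap. Each is a measurable matrix function on $X$, and is a homogeneous polynomial of degree $s$ in the cocycle $H$. We have $D_B^0=P_B$. Put
$$\mathrm{Rem}_r(B,B')=P_{B'}-\sum_{s=0}^{r-1}D^s_B[B'-B].$$
In particular, $\mathrm{Rem}_1(B,B')=P_{B'}-P_B$.

Given an integer $r\ge1$ and $\kappa>0$, set $\gamma=\kappa/(2kr)$ and
$$|H|_x=\frac{\sum_{l\in\mathbb Z}e^{-\gamma|l|}\|H(T^lx)\|}{\sum_{l\in\mathbb Z}e^{-\gamma|l|}}.$$
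Then $|H|_x\le\|H\|_\infty$ and $\int|H|_x\,d\mu=\|H\|_1$.

Let $\mathcal U$ be a family of cocycles with a gap. Measurable sets $(X_B)_{B\in\mathcal U}$ are *Taylor sets of order $r$ with constant $K$* if, for all $B,B'\in\mathcal U$, all $H$ and all $s<r$,
$$\begin{aligned}\|\mathrm{Rem}_r(B,B')(x)\|&\le K\,|B'-B|_x^{\,r}&&\text{a.e. on }X_B\cap X_{B'},\\ \|D^s_B[H](x)\|&\le K\,|H|_x^{\,s}&&\text{a.e. on }X_B.\end{aligned}\tag{2}$$
For $r=1$, the first line is a Lipschitz estimate.

**Theorem A.** *Let $A$ be any cocycle with a gap. Let $0<\kappa<L_k(A)-L_{k+1}(A)$, $M\ge\|A\|_\infty$, $r\ge1$ and $\eta>0$. There are $\delta,K>0$ such that every member of*
$$\mathcal U=\{B:\ \|B\|_\infty\le M,\ \|B-A\|_1<\delta,\ \Lambda_k(B)>\Lambda_k(A)-\kappa/4\}$$
*has a gap, and $\mathcal U$ has Taylor sets of order $r$ with constant $K$ satisfying*
$$\mu(X\setminus X_B)\le\eta+\frac{320\,r}{\kappa}\big(\Lambda_k(A)-\Lambda_k(B)\big).$$

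Write $Y_n=O_\mu(h_n)$ if $\lim_{t\to\infty}\limsup_n\mu\{\|Y_n\|>th_n\}=0$.

**Corollary 1.** *Let $A$ have a gap, let $\|A_n-A\|_1\to0$, and let $\sup_n\|A_n\|_\infty<\infty$. If $\Lambda_k(A_n)\to\Lambda_k(A)$, then*
$$\mathrm{Rem}_r(A,A_n)=O_\mu(\|A_n-A\|_1^r)\qquad\text{for every }r\ge1.$$
*If $\sup_n\|A_n^{-1}\|_\infty<\infty$, the same conclusion follows whenever the $A_n$ have a gap and $E_{A_n}\to E_A$ in measure.*

**Corollary 2.** *Let $z\mapsto A_z\in L^\infty$ be a $C^\infty$ curve of cocycles with a gap, along which $\Lambda_k$ is continuous. Then $z\mapsto P_{A_z}$ is infinitely differentiable in measure: each derivative is the limit in measure of the difference quotients of the previous one.*

The exponents are known to be continuous in the following two cases, so Corollary 2 applies wherever there is a gap.

* $T$ is a Bernoulli shift on finitely many symbols, and $A_z(x)=g_{x_0}(z)\in\mathrm{GL}(m,\mathbb R)$ is smooth in $z$ [AEV]. No irreducibility is needed.
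* $T$ is any irrational circle rotation, and $A_z(x)$ is analytic in $(z,x)$ [AJS]. No arithmetic condition is needed.

We now turn to rates. Let $\iota:[1,\infty)\to(0,1]$ be non-increasing, and put
$$\mathcal I(n)=\int_n^\infty\iota(s)\,\frac{ds}s .$$
A family $\mathcal U$, bounded in $L^\infty$, satisfies $\mathrm{LD}(\kappa,\theta,\iota)$ if there are $a\in\mathbb R$ and $n_0$ with the following property. For every $B\in\mathcal U$ and $n\ge n_0$, outside a set of measure at most $\iota(n)$,
$$e^{(a-\theta)n}\le\|\wedge^kB^{(n)}(x)\|\le e^{(a+\theta)n},\qquad \sigma_{k+1}(B^{(n)}(x))\le e^{-\kappa n}\sigma_k(B^{(n)}(x)).\tag{3}$$

**Theorem B.** *Suppose that $\mathcal U$ satisfies $\mathrm{LD}(\kappa,\theta,\iota)$, with $0<\theta\le\kappa/(1000r)$ and $\mathcal I(1)<\infty$. Then every member of $\mathcal U$ has a gap. There are $c,C>0$ such that, for all large $t$, the family has Taylor sets of order $r$ with constant $t$ and*
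$$\mu(X\setminus X_B)\le C\,\mathcal I(c\log t).$$
*In particular, uniformly in $B,B'\in\mathcal U$, for large $t$ and for small $h=\|B-B'\|_1$ respectively,*
$$\mu\{\|P_B-P_{B'}\|>t\,\|B-B'\|_\infty\}\le C\,\mathcal I(c\log t),\tag{4}$$
$$\int\min(1,\|P_B-P_{B'}\|)\,d\mu\le\sqrt h+C\,\mathcal I\big(c\log\tfrac1h\big).\tag{5}$$

The hypotheses of [DK] imply LD (§4.2). Under their assumption $\iota(n)>e^{-c_0n}$, the term $\sqrt h$ can be absorbed by decreasing $c$. So Theorem B improves (1) in four ways.

1. The Hölder estimate becomes a Lipschitz estimate, with higher-order versions. Taking $t=h^{\alpha-1}$ in (4) gives every $\alpha<1$.
2. The bound $\iota^{1/2}$ becomes $\mathcal I$. If $\iota(s)\le s^{-10}$, integrating $\min(\iota(n),s^{-10})/s$ gives $\mathcal I\le\iota\,(1+\log(1/\iota))$. For $\iota(n)=n^{-\lambda}$, the modulus improves from $(\log\frac1h)^{-\lambda/2}$ to $(\log\frac1h)^{-\lambda}$.
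3. The requirement $\iota(n)<n^{-10}$ becomes $\mathcal I(1)<\infty$, which allows rates such as $(\log n)^{-2}$.
4. In (5), the cocycles need only be close in $L^1$.

These results are sharp in the following sense.

**Theorem C.** *Let $\iota$ be as above and $0<\theta\le1/10$. In (i) and (ii) there are a base system and a family of $\mathrm{GL}(2,\mathbb R)$ cocycles, uniformly bounded together with their inverses, that satisfies $\mathrm{LD}(\frac12,\theta,\iota)$ and has the stated property.*

*(i) If $\mathcal I(1)<\infty$, the family is an affine segment $(B_h)_{0\le h\le1}$ with constant exponents and $\|B_h-B_0\|_\infty=h$. It satisfies*
$$\mu\{d(E_{B_h},E_{B_0})>th\}\ge c\,\mathcal I(C\log t)\qquad\text{for }2\le t\le \tfrac1{2h}.$$
*If $\iota(n)=n^{-\lambda}$ with $\lambda>10$, it also satisfies all the hypotheses of [DK], with rates $O(n^{-\lambda})$.*

*(ii) If $\mathcal I(1)=\infty$, the family consists of cocycles $A,B_1,B_2,\dots$ with a gap, such that $\|B_J-A\|_\infty\to0$ but $E_{B_J}$ does not converge to $E_A$ in measure.*

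*(iii) In Corollary 2, the Taylor series can have radius of convergence zero almost everywhere, even for an affine curve.*

Part (i) shows that the function $\mathcal I$ cannot be improved in (4). Taking $t=1/(2h)$ shows the same for (5).

**Method.** We use the resolvent identity for Green functions, a standard tool for exponential dichotomies [H], on Pesin-type sets. The main task is to make these sets large with constants that are uniform in the cocycle. Theorem A does this with the maximal ergodic inequality. Theorem B uses a downward induction on scales, in place of the Avalanche Principle used in [DK].

## 2. Taylor's formula at regular points

Fix $r,\kappa,M$ and a number $a\in\mathbb R$. Put
$$\varepsilon=\frac{\kappa}{20r},\qquad M_1=\max(1,e^{-a}M^k),\qquad b=\kappa+2\log M_1 .$$
In this section, constants $C$ depend only on $r,\kappa,M,a,m$. We discard invariant null sets without comment.

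To a cocycle $B$ with $\|B\|_\infty\le M$ we associate $V=e^{-a}\wedge^kB$. Then
$$\|V\|\le M_1\le e^{b/2},\qquad e^\kappa\|\wedge^2V\|\le e^b,\qquad L_1(V)=\Lambda_k(B)-a.$$
When $L_1(V)$ is finite, $L_1(V)-L_2(V)=L_k(B)-L_{k+1}(B)$. If $B$ has a gap, the top Oseledets projection of $V$ is the rank one projection $\Pi=\wedge^kP_B$.

The function $\phi=\log\|V|_{\operatorname{ran}\Pi}\|$ is bounded above, and its Birkhoff averages tend to $L_1(V)$. Hence it is integrable, with $\int\phi\,d\mu=L_1(V)$.

For fixed $x$, write $V_l=V(T^lx)$ and $\Pi_l=\Pi(T^lx)$. For $i\le j$, write $V_{j,i}=V_{j-1}\cdots V_i$. Let $u_l$ be a unit vector spanning $\operatorname{ran}\Pi_l$.

**Definition.** The point $x$ is *$N$-regular for $B$* if, for all $R\ge N$ and all integers $-R\le i\le j\le R$,
$$|V_{j,i}u_i|\ge e^{-\varepsilon R},\qquad\|\wedge^2V_{j,i}\|\le e^{\varepsilon R-\kappa(j-i)}.$$

We use the following elementary fact twice. If $g$ is a matrix and $u,v$ are unit vectors with $gu\ne0$, then
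$$gv=c\,gu+w,\qquad w\perp gu,\qquad |c|\le\frac{\|g\|}{|gu|},\qquad |w|\le\frac{\|\wedge^2g\|}{|gu|}.\tag{6}$$
The last bound follows from $|gv\wedge gu|=|w|\,|gu|$.

Define the Green function
$$G(j,i)=\begin{cases}V_{j,i}(\mathrm{Id}-\Pi_i),&j\ge i,\\[2pt] -\big(V_{i,j}|_{\mathbb Ru_j}\big)^{-1}\Pi_i,&j<i.\end{cases}$$

**Lemma 3.** *If $x$ is $N$-regular and $R=\max(N,|i|,|j|)$, then*
$$\|G(j,i)\|\le Ce^{5\varepsilon R-\kappa(j-i)_+}.$$

*Proof.* Fix $i$ and a unit vector $v$, and put $R_i=\max(N,|i|)$. For $l\ge i$, write $V_{l,i}v=c_lV_{l,i}u_i+w_l$ as in (6). Apply $V_l$ and project orthogonally onto $V_{l+1,i}u_i$. This gives
$$|c_{l+1}-c_l|\le\frac{M_1\|\wedge^2V_{l,i}\|}{|V_{l,i}u_i|\,|V_{l+1,i}u_i|}\le M_1e^{3\varepsilon(R_i+l-i+1)-\kappa(l-i)}.$$
If $\Pi_iv=cu_i$, then the gap gives
$$|c_l-c|\le\frac{|V_{l,i}(v-\Pi_iv)|}{|V_{l,i}u_i|}\longrightarrow0.$$
Since $|c_i|\le1$ and $3\varepsilon\le\kappa/2$, summing over $l$ yields $\|\Pi_i\|\le Ce^{3\varepsilon R_i}$.

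For $j<i$, it follows that $\|G(j,i)\|\le Ce^{4\varepsilon R}$. For $j\ge i$, we have $G(j,i)v=(\mathrm{Id}-\Pi_j)w_j$ and $|w_j|\le e^{2\varepsilon R-\kappa(j-i)}$. ∎

**The Taylor terms.** For cocycles $W^1,\dots,W^p$ on $\wedge^k\mathbb R^m$, set
$$\Delta^p[W^1,\dots,W^p]=-\sum_{l_1,\dots,l_p\in\mathbb Z}G(0,l_1+1)\,W^1_{l_1}\,G(l_1,l_2+1)\,W^2_{l_2}\cdots W^p_{l_p}\,G(l_p,0).\tag{7}$$

There is a linear map $\Gamma$ with $\Gamma(\wedge^kP)=P$ for every projection $P$ of rank $k$. It is defined by
$$\operatorname{tr}(\Gamma(Z)Y)=\frac{d}{dt}\Big|_{t=0}\operatorname{tr}\big(Z\cdot\wedge^k(\mathrm{Id}+tY)\big)\qquad\text{for all }Y.$$
Indeed, for $Z=\wedge^kP$, a computation in a basis diagonalizing $P$ shows that the right side is $\operatorname{tr}(PY)$.

Expand $e^{-a}\wedge^k(B+H)=V+\sum_{d=1}^kW^{[d]}$, where $W^{[d]}$ is homogeneous of degree $d$ in $H$. For $s\ge1$, define
$$D_B^s[H]=\Gamma\sum_{p=1}^s\ \sum_{\substack{d_1+\dots+d_p=s\\1\le d_i\le k}}\Delta^p\big[W^{[d_1]},\dots,W^{[d_p]}\big].$$
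Each term of (7) is unchanged when $V$ and all the $W^i$ are multiplied by the same positive constant. So $D_B^s$ does not depend on $a$. The next proof shows that the series converge absolutely at regular points for $s\le r$. Section 3, applied with $A=B$ and $\eta\to0$, then shows that they converge almost everywhere.

**Proposition 4.** *For the family of all cocycles with a gap and with $\|B\|_\infty\le M$, the sets of $N$-regular points are Taylor sets of order $r$ with constant $Ce^{\kappa N/2}$.*

*Proof.* Let $x$ be $N$-regular for both $B$ and $B'$. Use primes for the objects attached to $B'$, and put $W=V'-V$. Equivariance of the projections gives
$$G'(l+1,0)=V'_lG'(l,0)+\delta_{l+1,0}\mathrm{Id},\qquad G(j,l)=G(j,l+1)V_l+\delta_{j,l}\mathrm{Id}.$$
Therefore $Y_l=G(j,l)G'(l,0)$ satisfies
$$Y_{l+1}-Y_l=G(j,l+1)W_lG'(l,0)+\delta_{l+1,0}G(j,0)-\delta_{j,l}G'(j,0).$$
By Lemma 3, $\|Y_l\|=O(e^{(10\varepsilon-\kappa)|l|})$ as $|l|\to\infty$. Summing over $l$ gives the resolvent identity
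$$G'(j,0)=G(j,0)+\sum_lG(j,l+1)W_lG'(l,0).$$
Iterate it $r$ times, and use $G(0,0)=\mathrm{Id}-\Pi_0$:
$$\Pi'_0=\Pi_0+\sum_{p=1}^{r-1}\Delta^p[W,\dots,W]+\widetilde\Delta^r[W,\dots,W].\tag{8}$$
Here $\widetilde\Delta^r$ is (7) with the last $G$ replaced by $G'$.

We now bound a term of (7) with $p\le r$. Let $\ell=\max_i|l_i|$. The closed path $0,l_1,\dots,l_p,0$ has total descent at least $\ell$. Hence the quantities $(j-i)_+$ of the $p+1$ Green factors add up to at least $\ell-p$. Since $5(p+1)\varepsilon\le\kappa/2$, Lemma 3 bounds the product of their norms by
$$Ce^{\frac\kappa2(N+\ell+1)-\kappa(\ell-p)}\le Ce^{\kappa N/2}\prod_{i=1}^pe^{-k\gamma|l_i|}.$$
So all the series converge absolutely, and
$$\|\Delta^p[W^1,\dots,W^p]\|\le Ce^{\kappa N/2}\prod_{i=1}^p\sum_le^{-k\gamma|l|}\|W^i_l\|.$$
The same bound holds for $\widetilde\Delta^r$. Moreover, for $d\le k$,
$$\sum_le^{-k\gamma|l|}\|W_l^{[d]}\|\le C\sum_l\big(e^{-\gamma|l|}\|H(T^lx)\|\big)^d\le C|H|_x^d .$$
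These bounds, together with the bound on $\Pi_0$, give the second line of (2).

For the first line, take $H=B'-B$, apply $\Gamma$ to (8), and expand $W=\sum_d W^{[d]}$. The terms of degree less than $r$ in $H$ sum to $\sum_{s<r}D^s_B[H]$. Each of the finitely many other terms is at most $Ce^{\kappa N/2}|H|_x^d$ for some $r\le d\le kr$. Since $|H|_x\le2M$, the first line of (2) follows. ∎

## 3. Proof of Theorem A and its corollaries

Take $a=\Lambda_k(A)$. For an integer $q\ge1$, define
$$f_B=\frac1q\log^+\|V^{(q)}\|+\frac1q\log^+\big(e^{\kappa q}\|\wedge^2V^{(q)}\|\big).$$
As $q\to\infty$, $f_A$ tends to $0$ boundedly and almost everywhere. For fixed $q$, the value $f_B(x)$ is a Lipschitz function of $B(x),\dots,B(T^{q-1}x)$ on bounded sets. Hence $\int|f_B-f_A|\le C_q\|B-A\|_1$. We can therefore choose $q$, and then $\delta$, so that
$$\int f_B\,d\mu\le\min(\kappa/4,\ \eta\varepsilon/32)\qquad\text{for all }B\in\mathcal U.\tag{9}$$

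**The gap.** Subadditivity gives $L_1(V)+L_2(V)+\kappa\le\int f_B\le\kappa/4$. Since $L_1(V)>-\kappa/4$, we get $L_2(V)<-\kappa/2$. So $B$ has a gap.

**A function with small integral.** Put $\psi=\frac1q\sum_{l=0}^{q-1}\phi\circ T^l$. Then $\psi^+\le f_B$ and $\int\psi=L_1(V)$. The nonnegative function $\Phi=f_B+\psi^-$ therefore satisfies
$$\int\Phi\le2\int f_B-L_1(V)=2\int f_B+\Lambda_k(A)-\Lambda_k(B).\tag{10}$$
Apply the maximal ergodic inequality to $T^q$ and to $T^{-q}$; it does not require ergodicity. Outside a set of measure at most $\frac{16}\varepsilon\int\Phi$, we obtain
$$\sum_{l=-n}^{n-1}\Phi(T^{ql}x)\le\frac{\varepsilon n}4\qquad\text{for all }n\ge1.\tag{11}$$

**Regularity.** We claim that every $x$ satisfying (11) is $N$-regular, with $N=4qb/\varepsilon\ge q$.

Let $R\ge N$ and $n=\lceil R/q\rceil$, so that $nq\le2R$. Let $-R\le i\le j\le R$. Enlarge $[i,j)$ to an interval with endpoints in $q\mathbb Z\cap[-nq,nq]$. This adds at most $2q$ factors, each of norm at most $e^{b/2}$. Since $\psi\ge-\Phi$,
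$$\log|V_{j,i}u_i|\ge-\varepsilon nq/4-qb\ge-\varepsilon R.$$
Next, split $[i,j)$ into blocks $[ql,ql+q)$ and at most $2q$ single factors. Since $f_B\le\Phi$,
$$\log\big(e^{\kappa(j-i)}\|\wedge^2V_{j,i}\|\big)\le\varepsilon nq/4+2qb\le\varepsilon R.$$
This proves the claim.

The number $N$ does not depend on $B$, and $16/\varepsilon=320r/\kappa$. Theorem A now follows from (9), (10) and Proposition 4. ∎

**Proof of Corollary 1.** Apply Theorem A with $B=A$, $B'=A_n$ and $\eta$ arbitrarily small. The first assertion then follows from Markov's inequality, $\mu\{|H|_x>t\|H\|_1\}\le1/t$.

For the second assertion, use the formula $\Lambda_k(A_n)=\int\log|\det(A_n|_{E_{A_n}})|\,d\mu$. The integrands are uniformly bounded and converge in measure, so $\Lambda_k(A_n)\to\Lambda_k(A)$. ∎

**Proof of Corollary 2.** Let $c_s(z)$ be the coefficient of $\zeta^s$ in the formal power series
$$\sum_{p\ge0}D^p_{A_z}\Big[\sum_{i\ge1}\frac{\zeta^i}{i!}\,\partial_z^iA_z\Big].$$
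Fix $z_0$ and $r$, and put $\pi_z(\zeta)=\sum_{s<r}c_s(z)(\zeta-z)^s$. By polarization, the second line of (2) also bounds the multilinear forms associated with the $D_B^s$. So Theorem A at $A_{z_0}$, combined with Taylor's formula for $A_z$, gives
$$P_{A_{z'}}=\pi_z(z')+O_\mu(|z'-z|^r)\qquad\text{as }z,z'\to z_0.$$
Thus $\pi_{z_0+h}-\pi_{z_0}$, a polynomial of degree less than $r$, is $O_\mu(|h|^r)$ at the points $z_0+jh$ for $1\le j\le r$. By Lagrange interpolation, its $s$-th derivative at $z_0+h$ is $O_\mu(|h|^{r-s})$. Taking $r=s+2$ gives
$$c_s(z_0+h)=c_s(z_0)+(s+1)h\,c_{s+1}(z_0)+O_\mu(h^2).$$
Since $c_0(z)=P_{A_z}$, this proves the corollary. ∎

## 4. Large deviations

### 4.1 Proof of Theorem B

We may assume that $\theta=\kappa/(1000r)$, so that $\varepsilon=50\theta$. Take $a$ from LD. Since $\iota(n)\to0$, condition (3) gives $|L_1(V)|\le\theta$ and $L_1(V)-L_2(V)\ge\kappa$. So every $B\in\mathcal U$ has a gap.

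Put $\nu=\lceil b/\theta\rceil$. Call $x$ *good at scale $n$* if (3) holds for every orbit block $[pn,p'n)$ with integers $-\nu\le p<p'\le\nu$. For $n\ge n_0$, this fails on a set of measure at most $(2\nu+1)^2\iota(n)$.

**Step 1: one scale.** Let $x$ be good at scale $n$, and put $R=\nu n$, so that $bn\le\theta R$. We claim that, for $-R\le i\le j\le R$,
$$e^{-8\theta R}\le\|V_{j,i}\|\le e^{3\theta R},\qquad\|\wedge^2V_{j,i}\|\le e^{6\theta R-\kappa(j-i)}.\tag{12}$$
By (3), the product over a block $[pn,p'n)$ of length $\ell\le2R$ has norm at most $e^{\theta\ell}$. Its second exterior power has norm at most $e^{(2\theta-\kappa)\ell}$. Splitting $[i,j)$ into at most one such block and at most $2n$ single factors gives the upper bounds. The lower bound follows from
$$e^{-2\theta R}\le\|V_{R,-R}\|\le\|V_{R,j}\|\,\|V_{j,i}\|\,\|V_{i,-R}\|.$$

**Step 2: downward induction.** Suppose that $\theta\nu n\ge1$ and that $x$ is good at all scales $2^sn$, $s\ge0$. We prove that, for every $R=2^s\nu n$,
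$$|V_{j,i}u_i|\ge e^{-23\theta R}\qquad\text{whenever }-R\le i\le j\le R.\tag{13}$$

By Birkhoff's theorem for $\phi$, in both time directions,
$$\log|V_{j,i}u_i|=(j-i)L_1(V)+o(R)$$
uniformly in these $i,j$. Since $L_1(V)\ge-\theta$, (13) holds for all sufficiently large $R$, depending on $x$ and $B$. It remains to pass from $2R$ to $R$.

Put $g=V_{i,-2R}$, $g'=V_{j,i}$ and $u=u_{-2R}$. By (6),
$$\|g'g\|\le\|g\|\,|g'u_i|+\frac{\|g'\|\,\|\wedge^2g\|}{|gu|}.$$
The product $g$ has at least $R$ factors. Using (12) and (13) at $2R$, we obtain
$$e^{-16\theta R}\le e^{6\theta R}|g'u_i|+e^{(6+12+46)\theta R-\kappa R}.$$
The last term is at most $e^{-17\theta R}\le\frac12e^{-16\theta R}$. Hence $|g'u_i|\ge\frac12e^{-22\theta R}\ge e^{-23\theta R}$, as required.

**Step 3: conclusion.** Any $R\ge\nu n$ can be rounded up to a number $2^s\nu n\le2R$. Since $46\theta\le\varepsilon$, (12) and (13) show that $x$ is $\nu n$-regular. So, for large $n$, the points that are not $\nu n$-regular have measure at most
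$$(2\nu+1)^2\sum_{s\ge0}\iota(2^sn)\le C\,\mathcal I(n/2).$$
For large $t$, choose $n=\lfloor\log t/(\kappa\nu)\rfloor$. The constant in Proposition 4 is then at most $C\sqrt t\le t$. This proves the main assertion.

The case $r=1$ gives (4). Integrating (2) with $r=1$ and $t=h^{-1/2}$ gives (5). ∎

### 4.2 The hypotheses of Duarte and Klein imply LD

Assume the hypotheses of [DK, §3.1]. Let $A$ have a gap, and put $a=\Lambda_k(A)$. We use three facts from that setting, applied to $\wedge^kA$.

* For some $\kappa>0$, the second inequality of (3) holds outside a set of measure $O(\iota(n))$, uniformly for $B$ near $A$ [DK, (3.6)].
* For every $\theta>0$, the function $\frac1n\log\|V^{(n)}\|$ is within $\theta/2$ of its mean $L^{(n)}(V)$ outside a set of measure $\iota(n)$, uniformly for $B$ near $A$ and $n$ large. This is the uniform fiber estimate.
* $\Lambda_k$ is continuous [DK2, Theorem 3.1].

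The third fact gives $L^{(n)}(V)\ge L_1(V)\ge-\theta/2$ near $A$. Subadditivity gives $L^{(n)}(V)\le\int f_B+qb/n$. As in §3, this is at most $\theta/2$ for a suitable $q$, for $B$ near $A$ and $n$ large.

So, for every $\theta>0$, some neighborhood of $A$ satisfies $\mathrm{LD}(\kappa,\theta,\min(1,C\iota))$. Here $\iota$ is the larger of the two rates above.

## 5. Proof of Theorem C

We use a standard observation about bounded triangular cocycles $\begin{pmatrix}u&0\\w&v\end{pmatrix}$ with $\int\log|u|>\int\log|v|$. The exponents are these two integrals, and $F=\mathbb Re_2$. Moreover $E=\mathbb R(1,y)$, where $y$ solves
$$y\circ T=(w+vy)/u.\tag{14}$$
The measurable solution is unique. Indeed, the difference of two solutions tends to $0$ along almost every forward orbit, so it vanishes by recurrence.

### 5.1 The base system for (i) and (ii)

Put $\delta=\theta/100$, take $0<\beta\le\delta/5$, and set $p_j=\beta\,\iota(2^j/\delta)$ for $j\ge1$. Then $\sum p_j<\infty$ if and only if $\mathcal I(1)<\infty$.

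Choose $\alpha_j\in[2^{-j-1}p_j,\,2^{-j}p_j]$ so that $1,\alpha_1,\alpha_2,\dots$ are rationally independent. Let $T$ be the translation by $(\alpha_j)$ on $X=(\mathbb R/\mathbb Z)^{\mathbb N}$. It is ergodic for Haar measure. Define
$$S_j=\{x: x_j\in[0,p_j]\},\qquad Z_j=\{x:\operatorname{dist}(x_j,\{0,p_j\})\le(j+1)\alpha_j\},\qquad Z=\bigcup_jZ_j .$$
Since $\sum_j(j+1)2^{-j}=3$, we have $\mu(Z)\le12\beta$.

**Lemma 5.** *Let $S=\bigcup_{j\in\mathcal J}S_j$, where $\sum_{j\in\mathcal J}p_j\le2\delta$. For $x$ outside a set of measure at most $\iota(n)$, one of the sets $S\setminus Z$ and $X\setminus(S\cup Z)$ contains all but at most $\theta n$ of the points $x,Tx,\dots,T^{n-1}x$.*

*Proof.* Call $j$ *large* if $2^j\ge\delta n$. For large $j$, we have $p_j\le\beta\iota(n)$. The probability that the orbit segment meets $Z_j$ for some large $j$ is therefore at most
$$2\sum_{j\text{ large}}(n+2j+2)\alpha_j\le\beta\iota(n)\,(4/\delta+12)\le\iota(n).$$
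Exclude this event. Then, for each large $j$, the segment lies entirely inside or entirely outside $S_j$.

An orbit segment of length $n$ of the rotation by $\alpha$ visits an arc of length $p\in[\alpha,1)$ at most
$$(n\alpha+2)(p/\alpha+1)\le2np+4p/\alpha$$
times. Hence our segment makes at most
$$2np_j+2^{j+3}\ \text{ visits to }S_j,\qquad 8n(j+1)\alpha_j+2^{j+4}\ \text{ visits to }Z_j.\tag{15}$$
So the indices that are not large contribute at most $(4\delta+24\beta+48\delta)n\le\theta n$ visits to $S\cup Z$.

If the segment lies in some $S_j$ with $j\in\mathcal J$ large, the conclusion holds for $S\setminus Z$. Otherwise it holds for $X\setminus(S\cup Z)$. ∎

We also use the following fact. If independent events have total probability $s\le1$, their union has probability at least $1-e^{-s}\ge s/2$.

### 5.2 Proof of (i)

Decrease $\beta$ so that $\sum p_j\le\delta$, and let $S=\bigcup_{j\ge1}S_j$. Put $(u,v)=(e^{-1},1)$ on $S$ and $(u,v)=(1,e^{-1})$ elsewhere. Define
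$$B_h=\begin{pmatrix}u&0\\hu&v\end{pmatrix}.$$
Outside the exceptional set of Lemma 5, we have $e^{-\theta n}\le\|B_h^{(n)}\|\le n+1$. Also $\det B_h^{(n)}=e^{-n}$. So $\mathrm{LD}(\frac12,\theta,\iota)$ holds with $a=0$.

The exponents are $-\mu(S)$ and $\mu(S)-1$. By (14), $E_{B_h}=\mathbb R(1,hy)$, where
$$y(x)=\sum_{n\ge0}\prod_{l=1}^n\frac vu(T^{-l}x).$$
If $x_j\in[p_j/2,p_j]$, then $T^{-l}x\in S$ for $1\le l\le2^{j-1}$, and so $y(x)\ge e^{2^{j-1}}$.

If $y(x)\ge2t$ and $2th\le1$, then
$$d(E_{B_h}(x),E_{B_0}(x))\ge\min(1,hy(x))/\sqrt2>th.$$
Let $j_0$ be the least integer with $2^{j_0-1}\ge\log(2t)$. For $t\ge2$, we have $2^{j_0}\le8\log t$. By independence of the coordinates,
$$\mu\{d(E_{B_h},E_{B_0})>th\}\ge\frac14\sum_{j\ge j_0}p_j\ge\frac\beta4\,\mathcal I\big(8\delta^{-1}\log t\big).$$

It remains to check the hypotheses of [DK] when $\iota(n)=n^{-\lambda}$. Take the space consisting of the $B_h$ and their constant determinant. As observables, take all functions of finitely many of the $1_S\circ T^l$. Compatibility and the uniform $L^p$ bounds are immediate.

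Given $\rho>0$, choose $J$ with $\sum_{j>J}p_j<\rho$. An orbit segment of length $n$ misses every $S_j$ with $2^j\ge\rho n$, except on a set of measure at most
$$\sum_{2^j\ge\rho n}(p_j+n\alpha_j)=O_\rho(n^{-\lambda}).$$
Outside that set, by (15), it visits $\bigcup_{j>J}S_j$ at most $18\rho n$ times.

Replacing $S$ by $\bigcup_{j\le J}S_j$ turns an observable $\xi$ into a Riemann integrable function on a finite-dimensional torus. The Birkhoff averages of such a function converge uniformly. Hence, for large $n$ and outside the same exceptional set,
$$\max_{l\le n}\Big|\sum_{i=0}^{l-1}\xi(T^ix)-l\int\xi\,d\mu\Big|\le C_\xi\,\rho n.$$
This gives the base estimate.

Apply it to $\log u$ and $\log v$. Each entry of $B_h^{(n)}$ is a sum of at most $n$ terms, each bounded by a product $\prod_{i<l}u(T^ix)\prod_{l\le i<n}v(T^ix)$. One entry equals $\prod_{i<n}u(T^ix)$. Thus $\frac1n\log\|B_h^{(n)}\|=-\mu(S)+O(\rho)$ outside the exceptional set, uniformly in $h$. Since these functions are uniformly bounded, their means satisfy the same estimate. This gives the uniform fiber estimate. ∎

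### 5.3 Proof of (ii)

We interchange the Oseledets directions by slow rotations, following the idea of Mañé and Bochi [B].

Let $A=\mathrm{Id}$ on $Z$ and $A=\operatorname{diag}(1,e^{-1})$ elsewhere. Then $A$ has a gap and $E_A=\mathbb Re_1$.

Since $\sum p_j=\infty$ and $p_j\le\delta$, for each $J$ there is a finite set $\mathcal J\subset[J,\infty)$ with $\delta\le\sum_{j\in\mathcal J}p_j\le2\delta$. Put $S=\bigcup_{j\in\mathcal J}S_j$ and
$$\omega(x)=\frac\pi2\max_{j\in\mathcal J}\Big(1-\frac{\operatorname{dist}(x_j,[0,p_j])}{j\alpha_j}\Big)_+ .$$
Then $|\omega\circ T-\omega|\le\pi/(2J)$, and $\omega=\frac\pi21_S$ outside $Z$.

Let $O_\omega$ denote rotation by the angle $\omega$, and set $B_J=O_{\omega\circ T-\omega}A$. Then $\|B_J-A\|_\infty\le\pi/(2J)$, and
$$O_{-\omega\circ T}B_JO_\omega=O_{-\omega}AO_\omega=\begin{cases}\mathrm{Id}&\text{on }Z,\\ \operatorname{diag}(e^{-1},1)&\text{on }S\setminus Z,\\ \operatorname{diag}(1,e^{-1})&\text{elsewhere}.\end{cases}$$
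Outside the exceptional set of Lemma 5, the singular values of $B_J^{(n)}$ therefore satisfy $e^{-\theta n}\le\sigma_1\le1$ and $\sigma_2\le e^{-(1-\theta)n}$. The same holds for $A$, by taking $\mathcal J=\emptyset$. This proves $\mathrm{LD}(\frac12,\theta,\iota)$.

The first diagonal entry has the larger exponent, since $\mu(S\setminus Z)<\mu(X\setminus(S\cup Z))$. Hence $E_{B_J}=\mathbb R\,O_\omega e_1$. This line is perpendicular to $E_A$ on $S$, and $\mu(S)\ge\delta/2$ for every $J$. ∎

### 5.4 Proof of (iii)

Let $T$ be an irrational rotation, identify the circle with $(0,1]$, and put
$$A_z(x)=\begin{pmatrix}x+z&0\\1&e^{-2}\end{pmatrix}.$$
Near $z=0$, the exponents are $\int_0^1\log|x+z|\,dx$ and $-2$. The first is continuous in $z$ and equals $-1$ at $z=0$. So Corollary 2 applies.

By (14), the lower left entry of $P_{A_z}(x)$ is
$$y_z(x)=\sum_{n\ge1}e^{-2(n-1)}\prod_{l=1}^n(T^{-l}x+z)^{-1}.$$
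For $z\ge0$, the $s$-th derivative of the $n$-th term has sign $(-1)^s$, and its modulus is largest at $z=0$. For fixed $s$ and almost every $x$, that modulus is at most $e^{-n+o(n)}$, by Birkhoff's theorem for $\log x$.

So the series can be differentiated termwise on $z\ge0$. Its Taylor coefficients at $0$ agree with those of Corollary 2, by uniqueness of limits in measure. Since $T^{-l}x\le1$, the $s$-th coefficient has modulus at least $e^{-2(n-1)}(T^{-n}x)^{-s}$ for every $n$. The radius of convergence is therefore at most $\inf_nT^{-n}x=0$. ∎
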